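\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\alf}{alph}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Distributive varieties of aperiodic monoids]{A short proof of the classification of distributive varieties of aperiodic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusev determined the varieties of aperiodic monoids with a distributive subvariety lattice, starting from the previously settled cases of bands and of monoids with commuting idempotents. We deduce his theorem from the same two cases by a short self-contained argument.
\end{abstract}

\maketitle

\section{Background and overview}
\label{Sec: introduction}

A \emph{variety} is an equationally defined class of algebras. It is called \emph{distributive} when its subvarieties form a distributive lattice.

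For groups, no description of such varieties is expected: Kozhevnikov~\cite{Kozhevnikov} found continuum many group varieties with exactly three subvarieties. For semigroups and monoids one therefore concentrates on the \emph{aperiodic} case, in which all subgroups are trivial. Volkov settled this case for semigroups; see~\cite[Section~11]{SVV}.

For monoids, the question was raised in~\cite[Problem~6.10]{GLV}. Band monoids had been treated by Wismath~\cite{Wismath}. Gusev dealt with central idempotents in~\cite{Gusev-cen} and with commuting idempotents in~\cite{Gusev-com}, and then gave the complete answer in~\cite{Gusev}. The content of this last step is that a single further variety $\mathbf D_{15}$ is distributive and contains all the remaining distributive varieties.

We give a simpler proof of the theorem of~\cite{Gusev}. Like the original proof, it quotes the results of~\cite{Wismath} and~\cite{Gusev-com} on bands and on commuting idempotents, which we do not reprove. The original also draws on more than ten other sources for non-modular lattices, identity bases, generalized Rees quotients and a computed subvariety lattice. None of this is needed here. There are three savings.
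\begin{itemize}
\item All obstructions to distributivity come from one elementary test, Lemma~\ref{L: test}. A single application of it gives the identities $xyx\approx x^2yx\approx xyx^2$, for which~\cite{Gusev} combines several separate non-modularity results.
\item The hardest obstruction, \cite[Proposition~5.2]{Gusev}, uses words in $2n+15$ letters and follows deductions through four families of words. Our words have $n+8$ letters, and substitutions are examined only in words where no factor $xy$ with $x\ne y$ repeats. We obtain non-distributivity rather than non-modularity, which is all the theorem requires.
\item The whole subvariety lattice of $\mathbf D_{15}$ is embedded into a power set at once, so its lower part need not be known in advance.
\end{itemize}

Several ideas are borrowed. The reduction to $\mathbf D_{15}$, the use of a word with two interlocked pairs of letters, and the induction on transpositions in Section~\ref{Sec: proof} come from~\cite{Gusev}. Stable sets and the classes $[\mathbf w]$ are tools of O.~Sapir~\cite{Sapir}. The final embedding is a form of the criterion of Gusev and Vernikov~\cite[Lemma~2.19]{GV}. Proposition~\ref{P: first letter} recasts an example of Lee~\cite[Proposition~4.1]{Lee}, and Proposition~\ref{P: doubling} develops the idea of~\cite[Proposition~5.1]{Gusev}. The identities $\varepsilon_{k,\ell}$ below form a subfamily of those in~\cite[Section~6]{Gusev}; similar alternating words appear in~\cite{JL,GLZ}. The other exclusion identities are known, see for example~\cite{Gusev-com}, and we include their short proofs.

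Section~\ref{Sec: main result} states the theorem, and Section~\ref{Sec: preliminaries} collects the tools. Exclusion identities occupy Section~\ref{Sec: exclusion}, and the obstructions to distributivity occupy Section~\ref{Sec: non-distributive}. The proof is assembled in Section~\ref{Sec: proof}.

\section{The main result}
\label{Sec: main result}

\emph{Words} are elements of the free monoid $\mathfrak X^\ast$ on a countably infinite set $\mathfrak X$ of \emph{letters}, and $1$ is the empty word. We write $\var\Sigma$ for the monoid variety defined by a set $\Sigma$ of identities. The \emph{dual} of an identity or a variety is obtained by reversing multiplication.

We keep the notation of~\cite{Gusev}. For integers $n,m,k\ge1$ and permutations $\rho\in S_{n+m}$, $\tau\in S_{n+m+k}$, put
\begin{align*}
\mathbf a_{n,m}[\rho]&:=\biggl(\prod_{i=1}^n z_it_i\biggr)x\biggl(\prod_{i=1}^{n+m-1} z_{i\rho}y_i^2\biggr)z_{(n+m)\rho}x\biggl(\prod_{i=n+1}^{n+m} t_iz_i\biggr),\\
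\mathbf a'_{n,m}[\rho]&:=\biggl(\prod_{i=1}^n z_it_i\biggr)\biggl(\prod_{i=1}^{n+m-1} z_{i\rho}y_i^2\biggr)z_{(n+m)\rho}x^2\biggl(\prod_{i=n+1}^{n+m} t_iz_i\biggr),\\
\overline{\mathbf a}_{n,m}[\rho]&:=\biggl(\prod_{i=1}^n z_it_i\biggr)x\biggl(\prod_{i=1}^{n+m-1} z_{i\rho}y_i^2x\biggr)z_{(n+m)\rho}x\biggl(\prod_{i=n+1}^{n+m} t_iz_i\biggr),\\
\mathbf c_{n,m,k}[\tau]&:=\biggl(\prod_{i=1}^n z_it_i\biggr)xyt\biggl(\prod_{i=n+1}^{n+m} z_it_i\biggr)x\biggl(\prod_{i=1}^{n+m+k-1} z_{i\tau}y_i^2\biggr)\\*
&\qquad\qquad\cdot z_{(n+m+k)\tau}y\biggl(\prod_{i=n+m+1}^{n+m+k} t_iz_i\biggr).
\end{align*}
Replacing the factor $xyt$ of $\mathbf c_{n,m,k}[\tau]$ by $yxt$ gives the word $\mathbf c'_{n,m,k}[\tau]$. With the parameters ranging over all their values, let
\begin{itemize}
\item $\Phi_1$ consist of the identities $\mathbf c_{n,m,k}[\tau]\approx\mathbf c'_{n,m,k}[\tau]$ and their duals;
\item $\Phi_2$ consist of the identities $\mathbf a_{n,m}[\rho]\approx\overline{\mathbf a}_{n,m}[\rho]$;
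\item $\Phi_3$ consist of the identities $\mathbf a_{n,m}[\rho]\approx\mathbf a'_{n,m}[\rho]$.
\end{itemize}
Finally, let $\Phi:=\{x^2\approx x^3,\ x^2y^2\approx y^2x^2\}$ and
\[
\sigma_1\colon xyzxty\approx yxzxty,\quad
\sigma_2\colon xzytxy\approx xzytyx,\quad
\sigma_3\colon xzxyty\approx xzyxty.
\]

\begin{theorem}[Gusev~\cite{Gusev}]
\label{T: main}
The distributive varieties of aperiodic monoids are exactly the subvarieties of the following varieties, where $n\ge1$, and of their duals:
\begin{align*}
\mathbf B:=\var\{&x\approx x^2\},\\
\mathbf D_1:=\var\{&\Phi,\ xyx\approx xyx^2,\ x^2y\approx x^2yx\},\\
\mathbf D_2:=\var\{&\Phi,\ \Phi_1,\ \Phi_2,\ xyx\approx xyx^2\},\\
\mathbf D_3:=\var\{&\Phi,\ \sigma_2,\ \sigma_3,\ x^2y\approx x^2yx\approx xyx^2,\ xyxzx\approx xyxzx^2\},\\
\mathbf D_4:=\var\{&\Phi,\ \sigma_2,\ \sigma_3,\ x^2y\approx x^2yx,\ x^2yty\approx yx^2ty,\\*
&xyzx^2ty^2\approx yxzx^2ty^2,\ xyxzx\approx xyx^2zx\},\\
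\mathbf D_5:=\var\{&\Phi,\ \sigma_2,\ \sigma_3,\ xyx^2\approx x^2yx,\ xyzx^2y\approx yxzx^2y,\ xyxzx\approx xyxzx^2\},\\
\mathbf D_6:=\var\{&\Phi,\ \sigma_2,\ \sigma_3,\ x^2yx\approx x^2yx^2,\ x^2yty\approx yx^2ty,\\*
&xyzx^2ty\approx yxzx^2ty,\ xyzytx^2\approx yxzytx^2\},\\
\mathbf D_7:=\var\{&\Phi,\ \sigma_2,\ \sigma_3,\ x^2yx\approx x^2yx^2,\ x^2yty\approx yx^2ty,\\*
&xyzx^2ty^2\approx yxzx^2ty^2,\ xyzx^2y\approx yxzx^2y,\ xyxzx\approx xyx^2zx\},\\
\mathbf D_8:=\var\{&\Phi,\ \sigma_2,\ \sigma_3,\ x^2yx\approx x^2yx^2,\ x^2yty\approx yx^2ty,\\*
&xyzx^2ty^2\approx yxzx^2ty^2,\ xyzx^2y\approx yxzx^2y,\\*
&xyzx^2tysx\approx yxzx^2tysx,\ xyxzx\approx xyxzx^2\},\\
\mathbf D_9:=\var\{&\Phi,\ \sigma_1,\ \sigma_3,\ x^2yx\approx x^2yx^2,\ ytx^2y\approx ytyx^2\},\\
\mathbf D_{10}:=\var\{&\Phi,\ \sigma_1,\ \sigma_3,\ x^2yx\approx x^2yx^2,\ xyxzx\approx xyxzx^2,\\*
&x^2zytxy\approx x^2zytyx\},\\
\mathbf D_{11}:=\var\{&\Phi,\ \Phi_1,\ \Phi_2,\ xyx^2\approx x^2yx,\ xyxzx\approx xyxzx^2\},\\
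\mathbf D_{12}:=\var\{&\Phi,\ \Phi_1,\ \Phi_2,\ x^2yx\approx x^2yx^2,\ ytx^2y\approx ytyx^2,\ x^2yty\approx yx^2ty,\\*
&xyzx^2ty\approx yxzx^2ty,\ xyzytx^2\approx yxzytx^2,\ yzyxtx^2\approx yzxytx^2\},\\
\mathbf D_{13}:=\var\{&\Phi,\ \Phi_1,\ \Phi_2,\ x^2yx\approx x^2yx^2,\ yx^2ty\approx xyx^2ty,\ ytyx^2\approx ytxyx^2,\\*
&xyxzx\approx xyx^2zx,\ x^2yty^2\approx yx^2ty^2,\ x^2yzytx\approx yx^2zytx,\\*
&x^2yzxty\approx yx^2zxty,\ x^2zytxy\approx x^2zytyx,\ yzx^2ytx\approx yzyx^2tx,\\*
&xyzx^2ty^2\approx yxzx^2ty^2\},\\
\mathbf D_{14}:=\var\{&\Phi,\ \Phi_1,\ \Phi_2,\ x^2yx\approx x^2yx^2,\ yx^2ty\approx xyx^2ty,\ ytyx^2\approx ytxyx^2,\\*
&xyxzx\approx xyxzx^2,\ x^2yty^2\approx yx^2ty^2,\ x^2yzytx\approx yx^2zytx,\\*
&x^2yzxty\approx yx^2zxty,\ x^2zytxy\approx x^2zytyx,\ yzx^2ytx\approx yzyx^2tx,\\*
&xyzx^2ty^2\approx yxzx^2ty^2,\ xyzx^2tysx\approx yxzx^2tysx\},\\
\mathbf D_{15}:=\var\{&\Phi_1,\ xyx\approx x^2yx\approx xyx^2,\ (xy)^2\approx(yx)^2\},\\
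\mathbf P_n:=\var\{&\Phi_1,\ \Phi_3,\ x^n\approx x^{n+1},\ x^2y\approx yx^2\},\\
\mathbf Q_n:=\var\{&x^n\approx x^{n+1},\ x^ny\approx yx^n,\ x^2y\approx xyx\},\\
\mathbf R_n:=\var\{&\sigma_1,\ \sigma_3,\ x^n\approx x^{n+1},\ x^2y\approx yx^2\}.
\end{align*}
\end{theorem}

\section{Preliminaries}
\label{Sec: preliminaries}

\subsection{Two known results}

\begin{proposition}[{\cite[Proposition~4.7]{Wismath}}]
\label{P: bands}
The subvariety lattice of $\mathbf B$ is distributive.\qed
\end{proposition}

\begin{proposition}[the main theorem of~\cite{Gusev-com}]
\label{P: Acom}
Among varieties of aperiodic monoids with commuting idempotents, the distributive ones are exactly the subvarieties of $\mathbf D_1,\dots,\mathbf D_{14}$, $\mathbf P_n$, $\mathbf Q_n$, $\mathbf R_n$ $(n\ge1)$ and of their duals.\qed
\end{proposition}

The arXiv version of~\cite{Gusev-com} has $\sigma_2$ in place of $\sigma_3$ in the definition of $\mathbf R_n$. We read this as a misprint, since it would make $\mathbf R_n$ self-dual, contrary to the remark after the theorem there. We follow the author's restatement in~\cite{Gusev}.

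\subsection{Words and stable sets}

Let $\alf(\mathbf w)$ be the set of letters of a word $\mathbf w$. A letter is \emph{simple} in $\mathbf w$ if it occurs exactly once, and \emph{multiple} if it occurs more often. Deleting the letter $x$ from $\mathbf w$ gives $\mathbf w\setminus x$; deleting all letters except $x_1,\dots,x_k$ gives $\mathbf w(x_1,\dots,x_k)$. We put $x^+:=\{x,x^2,\dots\}$ and $x^\ast:=x^+\cup\{1\}$, and count $1$ as a power of a letter.

The simple letters $t_1,\dots,t_m$ of $\mathbf w=\mathbf w_0t_1\mathbf w_1\cdots t_m\mathbf w_m$ cut it into possibly empty \emph{blocks} $\mathbf w_i$. Two words are \emph{aligned} if they have the same simple letters in the same order and their corresponding blocks contain the same letters. A \emph{run} is a maximal factor of the form $x^i$ with $i\ge1$. Let $[\mathbf w]$ be the set of words obtained from $\mathbf w$ by giving its runs arbitrary positive lengths without changing the set of simple letters.

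A set of words is \emph{stable} for a variety $\mathbf V$ if it is a union of classes of the fully invariant congruence of $\mathbf V$. We freely use the following immediate facts.
\begin{itemize}
\item Sets stable for $\mathbf V$ are closed under intersections and under preimages by substitutions, in particular by deletions of letters.
\item A set stable for $\mathbf X$ is stable for every variety containing $\mathbf X$.
\item A set stable for both $\mathbf X$ and $\mathbf Y$ is stable for $\mathbf X\wedge\mathbf Y$.
\end{itemize}
A set is \emph{stable for an identity} $\mathbf u\approx\mathbf v$ if it is stable for $\var\{\mathbf u\approx\mathbf v\}$. This means that it is closed under replacing a factor $\phi(\mathbf u)$ by $\phi(\mathbf v)$ and conversely, for every substitution $\phi\colon\mathfrak X\to\mathfrak X^\ast$.

Call a word \emph{thin} if no factor $xy$ with distinct letters $x,y$ occurs in it twice. Clearly:
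\begin{itemize}
\item[($\ast$)] if $\phi(\mathbf w)$ is a factor of a thin word $\mathbf r$, then $\phi$ sends each multiple letter of $\mathbf w$ to $1$ or to a power of a multiple letter of $\mathbf r$.
\end{itemize}

Recall that every variety of aperiodic monoids satisfies $x^n\approx x^{n+1}$ for all large~$n$.

\begin{lemma}
\label{L: non-band}
Let $\mathbf V$ be a variety of aperiodic monoids. If $\mathbf V$ violates $1\approx x$, then $\{1\}$ is stable for $\mathbf V$. If $\mathbf V$ violates $x\approx x^2$, then $\{x\}$ is stable too, so the sides of each identity of $\mathbf V$ have the same simple and the same multiple letters.
\end{lemma}

\begin{proof}
A non-trivial identity $1\approx\mathbf w$ gives $1\approx x^k$ with $k\ge1$, whence $1\approx x^{kn}\approx x^{kn+1}\approx x$. If $\{1\}$ is stable, then a non-trivial identity $x\approx\mathbf w$ of $\mathbf V$ has $\mathbf w=x^k$ with $k\ge2$, whence $x\approx x^{k^n}\approx x^{k^n+1}\approx x^2$.
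\end{proof}

\subsection{The varieties $\mathbf W$ and $\mathbf D_{15}$}

Put
\[
\mathbf W:=\var\{xyx\approx x^2yx\approx xyx^2,\ (xy)^2\approx(yx)^2\}.
\]
In $\mathbf W$, a factor may be squared whenever it has a second, disjoint occurrence. In particular, $\mathbf W$ satisfies $x^2\approx x^3$, and all words of a class $[\mathbf w]$ are equal in $\mathbf W$. Let
\[
\mathbf e_n:=y_1^2\cdots y_n^2,\qquad \kappa_n\colon\ xy\,t\,x\mathbf e_ny\approx yx\,t\,x\mathbf e_ny.
\]

\begin{lemma}
\label{L: swap}
Within $\mathbf W$, the variety $\mathbf D_{15}$ is defined by the identities $\kappa_n$, $n\ge2$, and their duals. It satisfies $\mathbf p\,xy\,\mathbf q\approx\mathbf p\,yx\,\mathbf q$ whenever $\mathbf p$ or $\mathbf q$ has a factor $x\mathbf ry$ or $y\mathbf rx$ such that all letters of $\mathbf r$ are multiple in $\mathbf p\,xy\,\mathbf q$.
\end{lemma}

\begin{proof}
Deleting all $z_i$ and $t_i$ from $\Phi_1$ gives the $\kappa_n$ and their duals. These yield the stated transpositions in $\mathbf W$, because each letter of $\mathbf r$ may be squared first. Finally, each identity in $\Phi_1$ is such a transposition.
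\end{proof}

\begin{lemma}
\label{L: mixing}
Let $\mathbf X\subseteq\mathbf W$ satisfy $\mathbf{guh}\approx\mathbf{gvh}$, where $\mathbf u\in x^+y^+$ and $\mathbf v$ is a word in $x,y$ with a factor $yx$. Suppose that the last letter of $\mathbf g$ and the first letter of $\mathbf h$, when they exist, differ from $x,y$ and are simple in $\mathbf{gh}$. Then $\mathbf X$ satisfies $\mathbf g\,x^2y^2\,\mathbf h\approx\mathbf g\,(xy)^2\,\mathbf h$.
\end{lemma}

\begin{proof}
Substituting for those letters, or multiplying if they are absent, we obtain $\mathbf g\,x\mathbf uy\,\mathbf h\approx\mathbf g\,x\mathbf vy\,\mathbf h$. Here $x\mathbf uy\in[x^2y^2]$ and $x\mathbf vy\in[(xy)^m]$ for some $m\ge2$.
\end{proof}

\section{Exclusion identities}
\label{Sec: exclusion}

For $k,\ell\ge0$, let
\[
\mathbf g_k:=\cdots ys_3\,xs_2\,ys_1\quad\text{and}\quad\mathbf h_\ell:=t_1x\,t_2y\,t_3x\cdots
\]
be the words of lengths $2k$ and $2\ell$ in which $x$ and $y$ alternate as shown. We call the identities in the following table \emph{basic}. The set attached to each of them contains its left side but not its right side.
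\[
\begin{array}{rl|l}
&\text{identity}&\text{set}\\ \hline
&1\approx x&\{1\}\\
&x\approx x^2&\{x\}\\
&xy\approx yx&\{xy\}\\
\iota_1\colon&x^2t\approx x^2tx&x^\ast t\\
\iota_2\colon&tx^2\approx xtx^2&tx^\ast\\
\iota_3\colon&xstx\approx xsxtx&x^\ast stx^\ast\\
\varepsilon_{k,\ell}\colon&\mathbf g_k\,x^2y^2\,\mathbf h_\ell\approx\mathbf g_k\,(xy)^2\,\mathbf h_\ell&[\mathbf g_k\,x^2y^2\,\mathbf h_\ell]
\end{array}
\]

\begin{lemma}
\label{L: exclusion}
Let $\mathbf X\subseteq\mathbf W$.
\begin{itemize}
\item[\textup{(i)}] If $\mathbf X$ violates a basic identity, then the attached set is stable for $\mathbf X$.
\item[\textup{(ii)}] If $\mathbf X$ violates some $\varepsilon_{k,\ell}$ with $k+\ell>0$, then the sides of each identity of $\mathbf X$ are aligned.
\end{itemize}
\end{lemma}

\begin{proof}
Within $\mathbf W$, each of the first three identities implies all those below it, and each of $\iota_1,\iota_2$ implies $\iota_3$. The identity $\iota_3$ inserts a letter anywhere between two of its occurrences, so it implies $\varepsilon_{k,\ell}$ whenever $k+\ell>0$.

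Thus Lemma~\ref{L: non-band} gives (i) for the first three rows. In the remaining rows, it follows that the identities of $\mathbf X$ preserve the multiple letters, the simple letters and the order of the latter. If $x^\ast t$ is not stable, then $\mathbf X$ satisfies $x^it\approx x^jtx^m$ with $m>0$, and multiplying by $x^2$ on the left gives $\iota_1$. The case of $\iota_2$ is dual. If $x^\ast stx^\ast$ is not stable, then $\mathbf X$ satisfies $x^istx^j\approx x^{i'}sx^mtx^{j'}$ with $m>0$, and multiplying by $x$ on the left and right gives $\iota_3$.

In (ii), the first six sets are therefore stable. The sets $x^\ast t$, $tx^\ast$ and $x^\ast stx^\ast$ detect the absence of $x$ from a block, once we delete all letters except $x$ and the simple letters bounding that block. This proves (ii).

Finally, let $\mathbf X$ violate $\varepsilon_{k,\ell}$ and satisfy $\mathbf g_kx^2y^2\mathbf h_\ell\approx\mathbf w$. The two sides are aligned, by (ii) or, when $k=\ell=0$, by Lemma~\ref{L: non-band}. Hence $\mathbf w\in[\mathbf g_k\mathbf v\mathbf h_\ell]$ with $\alf(\mathbf v)=\{x,y\}$. Lemma~\ref{L: mixing} forces $\mathbf v\in x^+y^+$, so $\mathbf w\in[\mathbf g_kx^2y^2\mathbf h_\ell]$.
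\end{proof}

\section{Varieties with a non-distributive subvariety lattice}
\label{Sec: non-distributive}

\begin{lemma}
\label{L: test}
Let an identity $\alpha$ follow from identities $\beta$ and $\tau$, and let $A$ and $B$ be sets of words stable for a variety $\mathbf V$. Suppose that $A$ is stable for $\alpha$, that $B$ is stable for $\beta$, and that $A\cap B$ is stable for $\tau$ but not for $\alpha$. Then $\mathbf V$ is not distributive.
\end{lemma}

\begin{proof}
Let $\mathbf X,\mathbf Y,\mathbf Z$ be defined within $\mathbf V$ by $\alpha,\beta,\tau$, respectively. The set $A\cap B$ is stable for $\mathbf X\vee\mathbf Y$ and for $\mathbf Z$. Hence $(\mathbf X\vee\mathbf Y)\wedge\mathbf Z$ violates $\alpha$, whereas $(\mathbf X\wedge\mathbf Z)\vee(\mathbf Y\wedge\mathbf Z)$ satisfies it.
\end{proof}

\begin{proposition}
\label{P: first letter}
Let $\mathbf V\nsubseteq\mathbf B$ be a variety of aperiodic monoids for which the set $x\mathfrak X^\ast$ is stable. Then $\mathbf V$ is not distributive.
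\end{proposition}

\begin{proof}
Apply Lemma~\ref{L: test} with
\[
\alpha\colon xy\approx yx,\qquad\beta\colon x\approx x^2,\qquad\tau\colon x^2y^2\approx y^2x^2,
\]
$A:=\{xy,yx\}$ and $B:=x\mathfrak X^\ast$. The set $A$ is stable for $\mathbf V$ by Lemma~\ref{L: non-band}. Since $A\cap B=\{xy\}$, the other hypotheses are evident.
\end{proof}

\begin{proposition}
\label{P: doubling}
Let $\mathbf V$ be a variety of aperiodic monoids for which the set $x^\ast y^\ast$ is stable. If $\mathbf V$ violates $yty\approx y^2ty$, then $\mathbf V$ is not distributive.
\end{proposition}

\begin{proof}
Let $\mathbf V$ satisfy $x^n\approx x^{n+1}$ with $n\ge2$, and let $K$ be the set of words equal to $yty$ in $\mathbf V$. As $\mathbf V$ violates $xy\approx(xy)^2$, Lemma~\ref{L: non-band} gives $K\subseteq y^\ast ty^\ast$. Since $K$ misses the stable sets $y^\ast t^\ast$ and $t^\ast y^\ast$, in fact $K\subseteq y^+ty^+$. No word of $K$ begins with $y^n$, for otherwise $\mathbf V$ would satisfy $y\cdot yty\approx yty$. Take
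\begin{gather*}
\alpha\colon x^2yty\approx yx^2ty,\qquad\beta\colon yty\approx y^2ty,\qquad\tau\colon x^ny^n\approx y^nx^n,\\
A:=\{\mathbf w\mid\mathbf w\setminus x\in K\},\qquad B:=\{\mathbf w\mid\mathbf w\setminus t\in x^\ast y^\ast\}.
\end{gather*}
The identities $\beta$ and $\tau$ give $x^2yty\approx x^ny^nty\approx y^nx^nty\approx yx^2ty$. Both sets are stable for $\mathbf V$, and $A\cap B=x^\ast K$ contains only the left side of $\alpha$.

The words in $K$, $x^\ast y^\ast$ and $x^\ast K$ are thin, so ($\ast$) applies to them. When $\alpha$ is applied to a word of $K$, both $x$ and $y$ go to powers of $y$, and the word does not change. When $\beta$ is applied to a word of $x^\ast y^\ast$, only the length of a run can change. So $A$ is stable for $\alpha$, and $B$ for $\beta$. Finally, $\tau$ could change a word of $x^\ast K$ only if that word had a factor $x^ny^n$, and none has. Lemma~\ref{L: test} applies.
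\end{proof}

\begin{proposition}
\label{P: interlock}
If $\mathbf V\subseteq\mathbf W$ and $\mathbf V\nsubseteq\mathbf D_{15}$, then $\mathbf V$ is not distributive.
\end{proposition}

\begin{proof}
By Lemma~\ref{L: swap} and duality, we may assume that $\mathbf V$ violates $\kappa_n$ for some $n\ge2$. Then $\mathbf V$ violates
\begin{equation}
\label{eq: half}
(xy)^\circ\,t\,x\mathbf e_ny\approx(xy)^2\,t\,x\mathbf e_ny,
\end{equation}
where $\mathbf w\mapsto\mathbf w^\circ$ is either the identity map or the reversal of words. Fix such a choice of $\circ$, put $\mathbf q:=c\,y_0^2\,a\,\mathbf e_n\,d\,y_{n+1}^2\,b$, and let
\[
\mathbf u:=(ab\,z^2\,cd)^\circ\,t\mathbf q,\qquad
\mathbf u':=(abab\,z^2\,cd)^\circ\,t\mathbf q,\qquad
\mathbf u'':=(ab\,z^2\,cdcd)^\circ\,t\mathbf q.
\]
We shall apply Lemma~\ref{L: test} with
\begin{gather*}
\alpha\colon\mathbf u\approx\mathbf u',\qquad\beta\colon\mathbf u\approx\mathbf u'',\qquad\tau\colon\mathbf u'\approx\mathbf u'',\\
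A:=\{\mathbf w\mid\mathbf w\setminus b\in[\mathbf u\setminus b]\},\qquad
B:=\{\mathbf w\mid\mathbf w\setminus c\in[\mathbf u\setminus c]\}.
\end{gather*}
Clearly $\alpha$ follows from $\beta$ and $\tau$. Since $b$ and $c$ are never adjacent in $\mathbf u$, we have $A\cap B=[\mathbf u]$, and this set is not stable for $\alpha$.

\smallskip

\emph{Step 1: $A$ and $B$ are stable for $\mathbf V$.}
First, $\mathbf V$ violates $\varepsilon_{0,0}$, $\varepsilon_{0,1}$ and $\varepsilon_{1,0}$, because each of them implies~\eqref{eq: half} within $\mathbf W$. This is clear for the first two. The third lets us replace $v^2y$ by $(yv)^2$ after an earlier occurrence of $y$. Double the last $x$ on each side of~\eqref{eq: half} and make this replacement for $v=y_n,\dots,y_1,x$ in turn. The common second block now begins with $yxyx$, so the factor $(xy)^\circ$ may be squared, which gives~\eqref{eq: half}.

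Let $\mathbf r$ be $\mathbf u\setminus b$ or $\mathbf u\setminus c$, and let $\mathbf V$ satisfy $\mathbf r\approx\mathbf r'$. We must show that $\mathbf r'\in[\mathbf r]$. The two words are aligned by Lemma~\ref{L: exclusion}(ii). So it suffices to check that, whenever a run of $x$ is immediately followed by a run of $y$ in a block of $\mathbf r$, every $x$ precedes every $y$ in the corresponding block of $\mathbf r'$.

If $x$ or $y$ occurs in that block only, then
\[
\mathbf r(x,y)\in[x^2y^2],\quad\text{or}\quad\mathbf r(x,y,t)\in[x^2y^2tx],\quad\text{or}\quad\mathbf r(x,y,t)\in[ytx^2y^2].
\]
These three sets are stable by Lemma~\ref{L: exclusion}(i), and the claim follows. This covers the whole second block and all but one pair in the first. That pair is $c,d$ or $a,b$; rename it $x,y$. Keeping only $x,y,t,y_1,\dots,y_n$, we see that $\mathbf V$ satisfies $(xy)^\circ tx\mathbf e_ny\approx\mathbf v\,tx\mathbf e_ny$, where $\mathbf v$ is what remains of the first block of $\mathbf r'$. If $\mathbf v^\circ\notin x^+y^+$, then Lemma~\ref{L: mixing}, with $x$ and $y$ exchanged when $\circ$ is reversal, gives~\eqref{eq: half}. So this pair keeps its order too.

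\smallskip

\emph{Step 2: substitutions.}
Let $\mathbf w\in\{\mathbf u,\mathbf u',\mathbf u''\}$, and let $\phi(\mathbf w)$ be a factor of a word $\mathbf r=\mathbf r_0t\mathbf r_1$ in $[\mathbf u]\cup[\mathbf u\setminus b]\cup[\mathbf u\setminus c]$. We claim:
\begin{itemize}
\item[(a)] if $\phi(ab)$ is not a power of a letter, then $\phi(v)\in v^+$ for $v=a,b,d$;
\item[(b)] if $\phi(cd)$ is not a power of a letter, then $\phi(v)\in v^+$ for $v=c,d,a$.
\end{itemize}
The word $\mathbf r$ is thin. By ($\ast$), every letter of $\mathbf w$ other than $t$ goes to a power of a letter other than $t$.

In (a), we thus have $\phi(a)\in x^+$ and $\phi(b)\in y^+$ for distinct letters $x,y$. In $\phi(\mathbf w)$ some $x$ stands between two occurrences of $y$, which is impossible inside $\mathbf r_0$ or $\mathbf r_1$. Hence $\phi(t)$ contains $t$, and the two blocks of $\mathbf w$ are mapped into $\mathbf r_0$ and $\mathbf r_1$, respectively. So $x$ and $y$ are adjacent in $\mathbf r_0$, and $x$ precedes $y$ in $\mathbf r_1$. This leaves $(x,y)=(a,b)$ or $(x,y)=(c,d)$. The runs between $x$ and $y$ in $\mathbf r_1$ are, respectively, those of
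\[
y_1,\dots,y_n,d,y_{n+1}\qquad\text{or}\qquad y_0,a,y_1,\dots,y_n.
\]
Both lists have $n+2$ terms, and the image of a run lies within one run. Therefore $\phi$ maps the first list term by term onto the relevant one. If $(x,y)=(c,d)$, this gives $\phi(d)\in y_{n-1}^+$, although $\phi(d)$ is a factor of $\mathbf r_0$. Hence $(x,y)=(a,b)$ and $\phi(d)\in d^+$.

In (b), the same reasoning with $\phi(c)\in x^+$ and $\phi(d)\in y^+$ maps the second list term by term. Now $(x,y)=(a,b)$ would give $\phi(a)\in y_2^+$, although $\phi(a)$ is a factor of $\mathbf r_0$. Hence $(x,y)=(c,d)$ and $\phi(a)\in a^+$.

\smallskip

\emph{Step 3: stability for $\alpha$, $\beta$ and $\tau$.}
Words of $[\mathbf u\setminus b]$ do not contain $b$. So when $\alpha$ is applied to one of them, $\phi(ab)$ is a power of a letter by (a). Only the length of a run can change, and its letter stays multiple. Thus $[\mathbf u\setminus b]$, and with it $A$, is stable for $\alpha$. Likewise (b) shows that $B$ is stable for $\beta$.

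Now let $\mathbf w\in\{\mathbf u',\mathbf u''\}$ and $\mathbf r\in[\mathbf u]$. If $\phi(ab)$ is not a power of a letter, then by (a) the image of the factor $(bz^2cd)^\circ$ reaches from $b$ to $d$ in $\mathbf r_0$, which forces $\phi(c)\in c^+$. If $\phi(cd)$ is not a power of a letter, then (b) and the factor $(abz^2c)^\circ$ similarly force $\phi(b)\in b^+$. In either case $\phi(v)\in v^+$ for all $v\in\{a,b,c,d\}$. But $\mathbf w$ contains $(abab)^\circ$ or $(cdcd)^\circ$, and $\mathbf r$ is thin, a contradiction. So both $\phi(ab)$ and $\phi(cd)$ are powers of letters, and applying $\tau$ does not lead out of $[\mathbf u]$. All hypotheses of Lemma~\ref{L: test} hold.
\end{proof}

\section{Proof of Theorem~\ref{T: main}}
\label{Sec: proof}

\textbf{Necessity.}
Consider a distributive variety $\mathbf V$ satisfying $x^n\approx x^{n+1}$, $n\ge2$. By Proposition~\ref{P: Acom}, we may assume that $\mathbf V\nsubseteq\mathbf B$ and that some monoid in $\mathbf V$ has non-commuting idempotents. We show that $\mathbf V\subseteq\mathbf D_{15}$.

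By Proposition~\ref{P: first letter} and Lemma~\ref{L: non-band}, $\mathbf V$ satisfies an identity whose sides begin with different letters. Hence all left zero subsemigroups of monoids in $\mathbf V$ are trivial. Dually, so are all right zero subsemigroups. Let $e,f$ be idempotents of a monoid in $\mathbf V$, and put $h:=(ef)^ne=e(fe)^n$. Then $\{(ef)^n,h\}$ is a right zero semigroup and $\{(fe)^n,h\}$ is a left zero semigroup. Consequently
\begin{equation}
\label{eq: ef}
(ef)^n=(fe)^n.
\end{equation}

Suppose that $x^\ast y^\ast$ is not stable for $\mathbf V$. Then $\mathbf V$ satisfies $x^iy^j\approx\mathbf v$ for a word $\mathbf v$ in $x,y$ with a factor $yx$. Substituting $e,f$ and multiplying by $e$ on the left and $f$ on the right, we get $ef=(ef)^m$ with $m\ge2$. So $ef=(ef)^n$ for all idempotents $e,f$, and they commute by~\eqref{eq: ef}, a contradiction.

Thus $x^\ast y^\ast$ is stable, and Proposition~\ref{P: doubling} and its dual give $xyx\approx x^2yx\approx xyx^2$. These identities and~\eqref{eq: ef} yield $(xy)^2\approx(x^ny^n)^n\approx(y^nx^n)^n\approx(yx)^2$. Hence $\mathbf V\subseteq\mathbf W$, and $\mathbf V\subseteq\mathbf D_{15}$ by Proposition~\ref{P: interlock}.

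\medskip

\textbf{Sufficiency.}
Distributivity passes to subvarieties and duals, and all the listed varieties except $\mathbf B$ and $\mathbf D_{15}$ have commuting idempotents. By Propositions~\ref{P: bands} and~\ref{P: Acom}, only $\mathbf D_{15}$ needs attention.

For $\mathbf X\subseteq\mathbf D_{15}$, let $F(\mathbf X)$ be the set of basic identities that $\mathbf X$ violates. Trivially $F(\mathbf X\vee\mathbf Y)=F(\mathbf X)\cup F(\mathbf Y)$. If both $\mathbf X$ and $\mathbf Y$ violate a basic identity, then its set is stable for both by Lemma~\ref{L: exclusion}(i), and hence for $\mathbf X\wedge\mathbf Y$. Therefore $F(\mathbf X\wedge\mathbf Y)=F(\mathbf X)\cap F(\mathbf Y)$. By Proposition~\ref{P: basis} below, $F$ is injective. So the subvariety lattice of $\mathbf D_{15}$ embeds into a power set and is distributive.\qed

\begin{proposition}
\label{P: basis}
Every subvariety $\mathbf X$ of $\mathbf D_{15}$ is defined within $\mathbf D_{15}$ by the basic identities that it satisfies.
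\end{proposition}

\begin{proof}
Let $\mathbf X'\supseteq\mathbf X$ be the variety so defined, and let $\mathbf u\approx\mathbf v$ hold in $\mathbf X$. We must show that it holds in $\mathbf X'$. In doing so we may replace either side by a word equal to it in $\mathbf X'$.

Modulo $xy\approx yx$ and $x^2\approx x^3$, every identity is trivial or equivalent to $1\approx x$ or to $x\approx x^2$. This settles the case of commutative $\mathbf X$. Otherwise the first three sets of the table are stable for $\mathbf X$. So $\mathbf u$ and $\mathbf v$ have the same multiple letters, and split into blocks as $\mathbf u_0t_1\mathbf u_1\cdots t_m\mathbf u_m$ and $\mathbf v_0t_1\mathbf v_1\cdots t_m\mathbf v_m$.

\smallskip

\emph{Balancing the blocks.}
Suppose that $x$ occurs in $\mathbf v_i$ but not in $\mathbf u_i$. If $x$ occurs in $\mathbf u$ on both sides of $\mathbf u_i$, then keeping only $x,t_i,t_{i+1}$ shows that $x^\ast stx^\ast$ is not stable for $\mathbf X$. If it occurs only to the left, or only to the right, then in the same way $x^\ast t$, or $tx^\ast$, is not stable. By Lemma~\ref{L: exclusion}(i), the corresponding identity $\iota_3$, $\iota_1$ or $\iota_2$ holds in $\mathbf X$, hence in $\mathbf X'$, where it lets us insert $x$ into $\mathbf u_i$. Repeating this on both sides and then doubling letters, we may assume that each letter occurs equally often in $\mathbf u_i$ and $\mathbf v_i$, for every $i$.

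\smallskip

\emph{Sorting the blocks.}
Match the $j$th occurrence of each letter in $\mathbf u$ with its $j$th occurrence in $\mathbf v$. We use induction on the number of pairs of occurrences that stand in opposite orders in the two words. If $\mathbf u\ne\mathbf v$, then some such pair is adjacent in a block of $\mathbf u$, and it consists of distinct letters. Transposing it gives a word $\mathbf u'$ with one inverted pair fewer. It remains to derive $\mathbf u\approx\mathbf u'$ in $\mathbf X'$.

Let $\mathbf w$ be either $\mathbf u$ or $\mathbf u'$, and write $\mathbf w=\mathbf p\,xy\,\mathbf q$, where $xy$ is the chosen pair as it stands in $\mathbf w$. Since $(xy)^2\approx(yx)^2$, it is enough to show in both cases that $\mathbf X'$ satisfies
\begin{equation}
\label{eq: square}
\mathbf w\approx\mathbf p\,(xy)^2\,\mathbf q.
\end{equation}
We have $\mathbf w\approx\mathbf px\cdot xy\cdot y\mathbf q$ in $\mathbf W$. If $\mathbf px$ or $y\mathbf q$ contains an $x$ and a $y$ with no simple letter of $\mathbf w$ between them, then Lemma~\ref{L: swap} transposes the middle pair and gives~\eqref{eq: square}.

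Otherwise the chosen occurrences are the last $x$ and the first $y$ of their block, and no other block contains both letters. Select one simple letter at each place where $\mathbf px$ or $y\mathbf q$ passes from occurrences of $x$ to occurrences of $y$, or back. Let $\pi$ delete all letters except $x$, $y$ and the selected ones. After renaming the latter,
\[
\pi(\mathbf w)\in E:=[\mathbf g_k\,x^2y^2\,\mathbf h_\ell]\quad\text{for some }k,\ell\ge0.
\]
In one of the words $\mathbf u,\mathbf v$ the chosen $x$ precedes the chosen $y$, and the image of that word under $\pi$ equals $\pi(\mathbf w)$. In the other they stand in the opposite order, so its image has a factor $yx$ and is not in $E$. Thus $E$ is not stable for $\mathbf X$. By Lemma~\ref{L: exclusion}(i), $\varepsilon_{k,\ell}$ holds in $\mathbf X$, and hence in $\mathbf X'$. Substituting suitable factors of $\mathbf p$ and $\mathbf q$ for its simple letters gives $\mathbf p\,x^2y^2\,\mathbf q\approx\mathbf p\,(xy)^2\,\mathbf q$, and~\eqref{eq: square} follows.
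\end{proof}

\end{document}
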